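\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,enumerate,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{The maximal singular fibres of Lagrangian fibrations\\ of $K3^{[n]}$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\textbf{Abstract.}\ For every $n\geq 2$, we determine the configurations of components in the general singular fibres of Lagrangian fibrations of $K3^{[n]}$ type. Besides the fibre types of elliptic K3 surfaces and one type with two components, only $I_{20}$, $I_{15}^*$ and $I_{16}^*$ appear. The first occurs unless $2n-2=4^a(8b+3)$, the second unless $2n-2=4^a(8b+7)$, and the third exactly for $n=3$. This answers a question of Matsushita for manifolds of $K3^{[n]}$ type.
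\end{small}

\section{Introduction}

Let $M$ be a compact hyperk\"ahler manifold of $K3^{[n]}$ type, $n\geq 2$, with a Lagrangian fibration
\[
\pi:M\to\PP^n.
\]
We do not assume $M$ to be projective. Our subject are the \emph{general singular fibres} of $\pi$, that is, the fibres above general points of the components of the discriminant divisor.

By the \emph{type} of a fibre we mean its dual graph, with each vertex labelled by the multiplicity of the component. Two vertices are joined when the components meet. If these data agree with those of a Kodaira fibre, we use Kodaira's symbol. Thus $II$, $III$ and $IV$ are subsumed under $I_1$, $I_2$ and $I_3$. A fibre with two components, of multiplicities 1 and 2, will be said to have \emph{collision type}.

For $n=1$ the possible types are well known. The Shioda--Tate formula and the bound
\begin{equation}\label{eq:rho}
\rho(S)\leq 20
\end{equation}
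for a complex K3 surface $S$ leave only
\begin{equation}\label{eq:list}
I_m\;\;(m\leq 19),\qquad I_m^*\;\;(m\leq 14),\qquad IV^*,\; III^*,\; II^*,
\end{equation}
and each of these occurs on an elliptic K3 surface with a section \cite{Shim}, \cite{Sh}.

In higher dimension, the local possibilities were classified by Matsushita \cite{Ma} and by Hwang and Oguiso \cite{HO}. They allow arbitrarily many components, as well as dual graphs unknown from elliptic surfaces. Matsushita asked whether the graphs $A_m$ and $D_m$ occur on compact hyperk\"ahler manifolds \cite{Ma}. In the compact case, the fibres of very general fibrations were studied by Sawon \cite{Sa}, and multiple fibres in codimension one were recently excluded by Kamenova and Verbitsky \cite{KV} (see also \cite{KOS}).

The Picard number of $M$ bounds the number of divisors above a component of the discriminant. It does not bound the number of components of a fibre, because monodromy may permute them. Nevertheless, there is a finite list of types in each dimension.

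\begin{Theorem}\label{Thm:all}
Fix $n\geq 2$. The general singular fibres of Lagrangian fibrations of $K3^{[n]}$ type realize exactly the following types:
\begin{enumerate}[(i)]
\item the types in (\ref{eq:list}) and the collision type;
\item $I_{20}$, provided that $2n-2$ is not of the form $4^a(8b+3)$;
\item $I_{15}^*$, provided that $2n-2$ is not of the form $4^a(8b+7)$;
\item $I_{16}^*$, provided that $n=3$.
\end{enumerate}
\end{Theorem}

Here $a$ and $b$ are non-negative integers. No integer has both of the excluded forms, so we obtain the following sharp bound.

\begin{Corollary}
The maximal number of components of a general singular fibre is $21$ for $n=3$, and $20$ for every other $n\geq 2$.
\end{Corollary}

We first reduce to moduli spaces of sheaves on K3 surfaces. This step follows Markman \cite{Mar14}, whose genericity hypothesis can be dropped thanks to Soldatenkov and Verbitsky \cite{SV}. The main point is then to find the fibre above a possibly non-reduced curve. We exhibit an affine Dynkin diagram inside its dual graph and show that there is no room for further components.

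The largest fibres finally give root lattices of rank 19, which we handle by a discriminant computation and a congruence modulo 8. Sch\"utt \cite{Sch} used this kind of obstruction, with the Artin invariant, to exclude $I_{20}$ and $I_{15}^*$ on elliptic K3 surfaces in odd characteristic.

Section \ref{s:models} introduces two model fibrations and states two theorems about them, which are proved in Sections \ref{s:BM} and \ref{s:red}. Section \ref{s:appl} answers Matsushita's question for $K3^{[n]}$ type; we do not treat the other deformation types. The last two sections decide the existence of the large multiplicative and additive fibres.

\section{Two model fibrations}\label{s:models}

The first model comes from an elliptic K3 surface $S\to\PP^1$ with a section. It is the induced map
\begin{equation}\label{eq:Hilb}
S^{[n]}\to \operatorname{Sym}^n\PP^1=\PP^n.
\end{equation}
Above a sum of distinct points, the fibre is the product of the corresponding fibres of $S$. Hence each singular fibre of $S$ gives a general singular fibre of the same type.

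The only other component of the discriminant is the diagonal. Up to smooth factors, we may compute its fibre for $n=2$. It consists of the subschemes supported on a smooth fibre $E$ of $S$, so its components are $\operatorname{Sym}^2E$ and $\PP(T_S|_E)$. The diagonal has local equation $(t_1-t_2)^2$. On the blow-up of $S\times S$ along its diagonal, $t_1-t_2$ vanishes simply along the exceptional divisor and along the strict transform of $S\times_{\PP^1}S$. The double cover of $S^{[2]}$ ramifies only along the former. Thus the fibre has collision type, and the fibrations (\ref{eq:Hilb}) realize exactly the types in Theorem \ref{Thm:all} (i).

For the second model, let $H$ be a nef divisor on a K3 surface $S$ with $H^2=2n-2$. Then $|H|=\PP^n$, and by Saint-Donat \cite{SD} there are two alternatives:
\begin{enumerate}[(a)]
\item $H=nE+R$ for an elliptic pencil $|E|$ with a section $R$, and $|H|=|nE|+R$.
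\item $H$ is base point free. Then the general member of $|H|$ is smooth and connected, and every member $C$ is 2-connected: $D.(C-D)\geq 2$ whenever $0<D<C$.
\end{enumerate}
Let $v=(0,H,\chi)$ be a primitive Mukai vector with $\chi\neq 0$. For a generic polarization, the moduli space $M_S(v)$ of stable sheaves is a projective manifold of $K3^{[n]}$ type, and $H^2(M_S(v),\Z)$ is Hodge isometric to $v^\perp$ in the Mukai lattice. The support map $M_S(v)\to|H|$ is a Lagrangian fibration, the \emph{Beauville--Mukai system}. The pull-back of the hyperplane class is proportional to $(0,0,1)\in v^\perp$. For these facts, see \cite{Y}, \cite{BM} and \cite{Mar14}. Our second model is
\begin{equation}\label{eq:BM}
M_S(0,H,-1)\to|H|,\qquad H\text{ base point free.}
\end{equation}
The curves that appear in codimension one are very restricted.

\begin{Lemma}\label{Lem:curve}
Let $H$ be base point free, and let $C=\sum_{j=0}^r m_jC_j$ be the general member of a prime divisor $\Delta\subset|H|$. Assume that $C$ is not integral. Then the components $C_j$ are smooth, and their genera $g_j$ satisfy
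\begin{equation}\label{eq:genera}
\sum_j g_j=n-1,\qquad H.C_j=2g_j,\qquad m_j=1\;\text{ if }\;g_j>0.
\end{equation}
The graph with $C_j.C_k$ edges between the vertices $j\neq k$ is an affine Dynkin diagram, and $(m_j)$ is its primitive null vector.
\end{Lemma}

To see this, write $g_j$ for the geometric and $p_j$ for the arithmetic genus of $C_j$. On a complex K3 surface, a family of integral curves of geometric genus $g$ has dimension at most $g$ (see \cite{DS}). As $\dim\Delta=n-1$, this gives $\sum g_j\geq n-1$. By 2-connectedness,
\[
H.C_j=2p_j-2+C_j.(C-C_j)\geq 2p_j.
\]
Therefore
\[
2n-2=\sum_j m_j\,H.C_j\geq 2\sum_j m_jp_j\geq 2\sum_j g_j\geq 2n-2.
\]
Equality holds throughout, which proves smoothness and (\ref{eq:genera}). Since $C_j^2=2g_j-2$ and $m_jg_j=g_j$, the equation $H.C_j=2g_j$ reads
\begin{equation}\label{eq:null}
2m_j=\sum_{k\neq j}m_k\,C_j.C_k.
\end{equation}
The connected graphs with a positive solution of (\ref{eq:null}) are the affine Dynkin diagrams. Our solution is primitive, because $n\geq 2$ forces some $g_j>0$ and hence $m_j=1$. This proves the lemma.

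In particular, $C$ has the type of a Kodaira fibre. The next two theorems transfer this information to arbitrary fibrations.

\begin{Theorem}\label{Thm:BM}
A general singular fibre of (\ref{eq:BM}) has the same type as the curve $C\in|H|$ below it. In particular, it has type $I_1$ if $C$ is integral.
\end{Theorem}

\begin{Theorem}\label{Thm:red}
Every general singular fibre of a Lagrangian fibration of $K3^{[n]}$ type is isomorphic to a general singular fibre of a fibration (\ref{eq:Hilb}) or (\ref{eq:BM}) with the same $n$.
\end{Theorem}

Both proofs use the following results \cite[Prop.~2.2, Thm.~1.3]{HO}.

\begin{Theorem}[Hwang--Oguiso]\label{Thm:HO}
Let $M\to U$ be a proper Lagrangian fibration of a K\"ahler holomorphic symplectic manifold over a manifold of dimension $n$. Let $b$ be a general point of a prime divisor in $U$.
\begin{enumerate}[(i)]
\item There are $n-1$ functions near $b$ whose Hamiltonian flows define an action of $\C^{n-1}$ on the fibre $M_b$ with all orbits of dimension $n-1$. The singular locus of $(M_b)_{\rm red}$ is a disjoint union of complex tori of dimension $n-1$.
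\item If $M_b$ is reducible, the normalization of each component is a $\PP^1$-bundle over a complex torus.
\end{enumerate}
\end{Theorem}

\section{Proof of Theorem \ref{Thm:BM}}\label{s:BM}

Let $b$ be a general point of a prime divisor $\Delta\subset|H|$, corresponding to the curve $C$. We shall show that the fibre $M_b$ of (\ref{eq:BM}) has the type of $C$. In particular, $\Delta$ belongs to the discriminant whenever $C$ is reducible.

The fibre is connected of pure dimension $n$. Line bundles on curves deform without obstruction, so a local section of the fibration passes through every stable line bundle on $C$. A component containing such a line bundle therefore has multiplicity one.

If $C$ is reduced, then $M_b$ is a fine compactified Jacobian of a curve with planar singularities, and the line bundles are dense in it \cite[Thm.~A]{MRV}. This settles the case of integral $C$. If $r=1$ in Lemma \ref{Lem:curve}, then $C=C_0+C_1$ with $C_0.C_1=2$. A line bundle $F$ with $\chi(F)=-1$ satisfies
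\[
\chi(F|_{C_0})+\chi(F|_{C_1})=1,
\]
and it is stable if and only if both summands are non-negative. There are two such multidegrees, so $M_b$ has type $I_2$.

From now on let $r\geq 2$. Then $C_j.C_k\leq 1$ for $j\neq k$, and we write $j\sim k$ when equality holds.

\subsection{Construction of components}

Let $P$ be the component of $\Pic(C)$ formed by the line bundles of degree $g_j$ on each $C_j$. Take $L\in P$ and a divisor $D=\sum d_jC_j$ with $0<D\leq C$. By (\ref{eq:genera}) we have $g_jd_j^2=g_jd_j$, so
\[
\chi(L|_D)=\sum_j d_jg_j-\frac{D^2}{2}=\sum_j d_j^2-\sum_{j<k}d_jd_k\,C_j.C_k.
\]
The right-hand side is the quadratic form of the affine Dynkin diagram. It is positive semi-definite with radical generated by $(m_j)$. Hence
\begin{equation}\label{eq:chi}
\chi(L)=0,\qquad \chi(L|_D)\geq 1\quad\text{for }0<D<C.
\end{equation}

Let $I_x\subset\OO_C$ be the ideal of a point $x\in C$. The sheaf $L\otimes I_x$ is pure with $\chi=-1$, and we claim that it is stable. It suffices to test a subsheaf $F'$ whose support cycle is $C-D$ with $0<D<C$. The quotient of $L/F'$ by its zero-dimensional torsion is $L|_D$. By (\ref{eq:chi}),
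\[
\chi(F')=-\chi(L/F')\leq-\chi(L|_D)\leq -1.
\]
Since $C-D$ has smaller degree than $C$, the slope of $F'$ is smaller than that of $L\otimes I_x$ for every polarization. This proves the claim.

The sheaves $L\otimes I_x$ form a flat family, so we obtain a morphism
\[
\alpha:P\times C_{\rm red}\to M_b.
\]
Let $X_j$ be the closure of $\alpha(P\times C_j)$. It is irreducible. To compute its dimension, take $x\in C_j$ away from the other components.

If $m_j=1$, then $I_x$ is invertible. As $L$ varies, $L\otimes I_x$ runs through the component of $\Pic(C)$ obtained from $P$ by lowering the degree on $C_j$ by one. This has dimension $h^1(\OO_C)=n$.

If $m_j\geq 2$, then $x$ is the only point where $L\otimes I_x$ is not invertible. The sheaf thus determines $x$. It also determines the restrictions of $L$ to the components of positive genus, as these do not contain $x$. The restrictions are arbitrary of the given degrees, so $\dim X_j\geq 1+\sum g_k=n$.

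In either case $X_j$ is a component of $M_b$. The descriptions of their general points show that $X_0,\dots,X_r$ are distinct. If $j\sim k$, then $X_j$ and $X_k$ meet, since both contain $\alpha(L,x)$ for $x\in C_j\cap C_k$.

\subsection{Exclusion of further components}

Restrict the fibration to a general line through $b$. The total space is smooth of dimension $n+1$, and its canonical bundle is trivial near the divisor $M_b=\sum\mu_XX$.

Let $X$ be a component and $\ell$ a general ruling of its normalization, as in Theorem \ref{Thm:HO} (ii). By adjunction, $\OO(X)|_X$ is the dualizing sheaf of $X$. Its pull-back is the canonical bundle of the normalization, twisted by the effective conductor divisor. Hence $X.\ell\geq -2$.

Suppose that another component $X'$ meets $X$. The intersection has dimension $n-1$, so it is a union of tori by Theorem \ref{Thm:HO} (i). Its preimage in the normalization of $X$ is a divisor without rational curves. Such a divisor is not a union of rulings, so $X'.\ell\geq 1$. From $M_b.\ell=0$ we get
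\begin{equation}\label{eq:ineq}
2\mu_X\geq\sum_{X'\neq X,\; X'\cap X\neq\emptyset}\mu_{X'}.
\end{equation}

Write $\mu_j=\mu_{X_j}$. By (\ref{eq:ineq}), the numbers $e_j=2\mu_j-\sum_{k\sim j}\mu_k$ are non-negative. On the other hand, (\ref{eq:null}) gives
\[
\sum_j m_je_j=\sum_k\mu_k\Big(2m_k-\sum_{j\sim k}m_j\Big)=0.
\]
So all $e_j$ vanish. By (\ref{eq:ineq}) again, $X_j$ meets no other component than the $X_k$ with $k\sim j$. Since $M_b$ is connected, $X_0,\dots,X_r$ are all of its components, and its dual graph is that of $C$.

The vanishing of the $e_j$ also shows that $(\mu_j)$ is proportional to $(m_j)$. If $m_j=1$, then $X_j$ contains line bundles and $\mu_j=1$. Thus $\mu_j=m_j$ for all $j$, which completes the proof of Theorem \ref{Thm:BM}.

\section{Proof of Theorem \ref{Thm:red}}\label{s:red}

We first check that birational maps do not change the fibres in question.

\begin{Lemma}\label{Lem:bir}
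Let $M\to U$ and $M'\to U$ be projective Lagrangian fibrations of smooth symplectic varieties over a smooth variety, and let $g:M\dashrightarrow M'$ be birational over $U$. Then $M_b\cong M'_b$ for a general point $b$ of any prime divisor in $U$.
\end{Lemma}

Let $N\subset M$ and $N'\subset M'$ be the closed sets where $g$, respectively $g^{-1}$, is not a local isomorphism. Both canonical bundles are trivial, so $N$ and $N'$ have codimension at least two. Hence $N_b$ and $N'_b$ have dimension at most $n-1$.

The Hamiltonian vector fields of Theorem \ref{Thm:HO} (i) on $M$ extend to $M'$ by Hartogs' theorem. They are tangent to the compact fibres, hence complete, and $g$ commutes with their flows. Therefore $N_b$ is invariant under $\C^{n-1}$. For dimension reasons, each of its components is a single orbit, that is, a torus. The same holds for $N_b'$ by symmetry.

Suppose that $g$ is undefined at some $x\in M_b$. Since $M$ is smooth, the total transform of $x$ contains a rational curve. This curve lies in $N'_b$, which is impossible. So $g$ is defined along $M_b$, and likewise $g^{-1}$ along $M_b'$. The lemma follows.

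Now let $\pi:M\to\PP^n$ be any Lagrangian fibration of $K3^{[n]}$ type. Let $f$ be the primitive class on the ray of $\pi^*\OO(1)$. It is isotropic for the Beauville--Bogomolov form. We use three results.
\begin{enumerate}[(A)]
\item There is a family of hyperk\"ahler manifolds $M_t$, $t\in\C$, with $M_0=M$ and period $\sigma+tf$, where $\sigma$ is the period of $M$. Each $M_t$ is fibred over $\PP^n$ with the same fibres as $\pi$. These are Verbitsky's degenerate twistor deformations \cite{V}. They are K\"ahler by \cite[Thm.~1.1]{SV}, and they are Shafarevich--Tate twists of $\pi$ by \cite[Thm.~2.2.10]{Ab}.
\item The lattice $H^2(M,\Z)$ has a primitive embedding into the Mukai lattice $\tilde\Lambda$, canonical up to $O(\tilde\Lambda)$. Its complement is generated by a vector $v$ with $v^2=2n-2$. For $M_S(v)$, it is the inclusion of $v^\perp$. If an isometry $\varphi$ between two such cohomology lattices is compatible with these embeddings, then $\varphi$ or $-\varphi$ is a parallel transport operator \cite[\S 9]{Mar11}.
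\item If a parallel transport operator $\varphi$ is a Hodge isometry, the two manifolds are bimeromorphic. In the projective case $\varphi=w\circ g_*$, where $g$ is birational and $w$ is a product of reflections in prime exceptional divisors. This is Verbitsky's Torelli theorem in the form of \cite[Thms.~1.3, 1.6]{Mar11}.
\end{enumerate}

Choose a splitting $\tilde\Lambda=\Z\oplus\Lambda\oplus\Z$, with $\Lambda$ the K3 lattice, such that $f=(0,0,1)$. As $v$ and $\sigma$ are orthogonal to $f$, we have
\[
v=(0,H,\chi),\qquad \sigma=(0,\sigma_0,s).
\]
The isometry $\exp(H)$ fixes $f$ and adds $H^2=2n-2$ to $\chi$, so we may assume $\chi\neq 0$. By (A), we may replace $M$ by $M_{-s}$ and assume $s=0$.

By the surjectivity of the period map, $\sigma_0$ is the period of a marked K3 surface $S$. The class $H$ is orthogonal to $\sigma_0$ and has positive square. After changing the marking by a sign and by reflections in $(-2)$-curves, $H$ is nef.

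Put $M'=M_S(v)$, and let $f'$ be the primitive class defining its fibration. By (B), we have a parallel transport operator $\varphi:H^2(M',\Z)\to H^2(M,\Z)$ which is a Hodge isometry with $\varphi(f')=\pm f$. The sign is positive, since $\varphi$ preserves the positive cones. By (C), the K\"ahler manifold $M$ is bimeromorphic to $M'$, hence projective, and $f=w(g_*f')$.

Both $f$ and $g_*f'$ pair non-negatively with all prime exceptional divisors. They thus lie in the closed fundamental chamber of the reflection group, which meets each orbit at most once. Hence $f=g_*f'$. In other words, $g$ is a birational map over $\PP^n$. By Lemma \ref{Lem:bir}, we may assume $M=M_S(v)$.

It remains to go through Saint-Donat's alternatives. In case (a), the general member of $|H|$ is the tree $R+E_1+\dots+E_n$. A stable sheaf on it is indecomposable, hence invertible. So the general fibre is a product $\prod\Pic^{d_i}(E_i)$, which the section $R$ identifies with $\prod E_i$. This defines a birational map to $S^{[n]}$ over $|H|=\operatorname{Sym}^n\PP^1$, and Lemma \ref{Lem:bir} applies.

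In case (b), let $b$ be a general point of a component of the discriminant. By Lemma \ref{Lem:curve}, the corresponding curve has a reduced component. The universal curve therefore has a section over an \'etale neighbourhood $U$ of $b$. Twisting by a multiple of this section gives a birational map between $M_S(0,H,\chi)$ and $M_S(0,H,-1)$ over $U$. Lemma \ref{Lem:bir} now completes the proof of Theorem \ref{Thm:red}.

\section{Application to dual graphs}\label{s:appl}

By Theorems \ref{Thm:BM} and \ref{Thm:red}, every general singular fibre has either a Kodaira type or collision type. This answers Matsushita's question in our setting.

\begin{Corollary}
The dual graph of a general singular fibre of a Lagrangian fibration of $K3^{[n]}$ type is never a Dynkin diagram $A_m$ with $m\geq 3$ or $D_m$ with $m\geq 4$.
\end{Corollary}

The Kodaira types with at most 19 components are exactly those in (\ref{eq:list}). For the larger ones we have the following restriction.

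\begin{Proposition}\label{Prop:large}
Assume that a general singular fibre in dimension $2n$ has at least $20$ components. Then one of the following holds:
\begin{enumerate}[(i)]
\item The type is $I_{20}$, respectively $I_{15}^*$, and the K3 lattice contains a vector of square $2n-2$ orthogonal to a root sublattice $A_{19}$, respectively $D_{19}$.
\item $n=3$, and the type is $I_{15}^*$ or $I_{16}^*$.
\end{enumerate}
\end{Proposition}

Such a fibre does not occur in (\ref{eq:Hilb}), so it has the type of a curve $C$ as in Lemma \ref{Lem:curve}. The rational components of $C$ are orthogonal to $H$ and form a proper subdiagram. They span a negative-definite root lattice in $NS(S)$. By (\ref{eq:rho}), there are at most 19 of them.

Suppose that exactly one component has positive genus. Then $C$ has 20 components, and its diagram is $\tilde A_{19}$ or $\tilde D_{19}$. The component of positive genus has multiplicity one, so removing it leaves $A_{19}$ or $D_{19}$. This is case (i).

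Otherwise let $C_j$ and $C_k$ be any two components of positive genus. The Hodge index theorem gives
\[
C_j^2\,C_k^2\leq (C_j.C_k)^2\leq 1.
\]
The squares are even, so we may assume $C_j^2=0$. Then $|C_j|$ is an elliptic pencil. The curve $C_k$ is not rational, hence not a section. Thus $C_j.C_k=0$, and $C_k$ is another fibre of the pencil.

It follows that the components of positive genus are linearly equivalent elliptic curves. By (\ref{eq:genera}) there are $n-1$ of them, and they all have the same neighbours in the diagram. In an affine Dynkin diagram with at least 20 vertices, this is only possible for the two ends of a fork of $\tilde D_r$. Therefore $n=3$, and $C$ has at most $19+2$ components. This is case (ii), and the proposition is proved.

\section{Multiplicative case}\label{s:mult}

By Proposition \ref{Prop:large}, the only multiplicative type left to consider is $I_{20}$.

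\begin{Theorem}\label{Thm:20}
Type $I_{20}$ occurs in dimension $2n$ if and only if $2n-2$ is not of the form $4^a(8b+3)$.
\end{Theorem}

The first exceptions are $n=7,23,25,39$. For $c\in\{1,5\}$, consider the even lattice
\[
L_c=\{(x,y,z)\in\Z^3;\; x+y+z\text{ even}\}\quad\text{with the form}\quad x^2+y^2+cz^2.
\]
It has discriminant $4c$. The vector $u=(\frac12,\frac12,\frac1{2c})$ lies in the dual lattice, and
\begin{equation}\label{eq:u}
u^2=\frac{2c+1}{4c}.
\end{equation}
Hence $u$ generates the discriminant group. An even integer is represented by $L_c$ if and only if it is represented by $x^2+y^2+cz^2$ on $\Z^3$.

The congruence that we need is the following. Let $x,y,z$ be 2-adic integers. If $x^2+y^2+cz^2$ is divisible by 4, then all three are even. If it is congruent to 3 modulo 4, then all three are odd. Consequently,
\begin{equation}\label{eq:mod8}
x^2+y^2+cz^2=4^ak,\quad k\equiv 3\bmod 4\qquad\Longrightarrow\qquad k\equiv c+2\bmod 8.
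\end{equation}

The negative-definite lattice $A_{19}$ has discriminant group $\Z/20$, with a generator of square $-\frac{19}{20}$. The element of order 2 has odd square, so there is no proper even overlattice. Every embedding of $A_{19}$ into the K3 lattice $\Lambda$ is therefore primitive.

Its orthogonal complement is positive-definite of rank 3, with cyclic discriminant form of value $\frac{19}{20}$ on a generator. For $c=5$, equation (\ref{eq:u}) gives
\[
(3u)^2=\frac{99}{20}\equiv\frac{19}{20}\mod 2\Z.
\]
The signature and the discriminant form determine the genus of an even lattice, and two even lattices with opposite discriminant forms can be glued to a unimodular one \cite{N}. Hence the complement always lies in the genus of $L_5$, and there is an embedding whose complement is $L_5$ itself.

If $I_{20}$ occurs, Proposition \ref{Prop:large} now shows that $L_5$ represents $2n-2$ over $\Z_2$. For $2n-2=4^a(8b+3)$, the implication (\ref{eq:mod8}) would give $3\equiv 7\bmod 8$. This proves the necessity of the condition.

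Conversely, $x^2+y^2+5z^2$ represents every positive integer that is not of the form $4^a(8b+3)$. This was stated by Ramanujan and proved by Dickson \cite{D}. So we can choose
\[
H\in L_5=A_{19}^\perp\subset\Lambda\qquad\text{with}\quad H^2=2n-2.
\]
The complement $T$ of $H$ in $L_5$ is positive-definite of rank 2. An isotropic vector of $T\otimes\C$ is the period of a K3 surface $S$ with $NS(S)=T^\perp$. The complement of $H$ in $NS(S)$ is $A_{19}$. After a change of sign and reflections, $H$ is nef. The smooth rational curves orthogonal to $H$ then form a configuration of type $A_{19}$.

We check that $H$ is base point free. Suppose that $H=nE+R$. A curve other than $R$ which is orthogonal to $H$ is orthogonal to both $E$ and $R$. Our configuration is connected, so it cannot contain $R$. It would then lie in the complement of $E$ and $R$ in $NS(S)$, which has rank 18. This is absurd.

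The morphism defined by $H$ contracts the configuration to a point. The members of $|H|$ containing it therefore form a hyperplane $\Delta$. By Lemma \ref{Lem:curve}, the general member $C$ of $\Delta$ has at least 20 components, and its rational components are exactly the 19 given curves.

Recall the two cases in the proof of Proposition \ref{Prop:large}. In the second, the rational components form a diagram of type $D$. So we are in the first, and $C$ has type $I_{20}$. By Section \ref{s:BM}, the fibre of (\ref{eq:BM}) above $C$ has the same type. This proves Theorem \ref{Thm:20}.

\section{Additive case}

Two types remain.

\begin{Theorem}\label{Thm:15*}
Type $I_{15}^*$ occurs in dimension $2n$ if and only if $2n-2$ is not of the form $4^a(8b+7)$. Type $I_{16}^*$ occurs if and only if $n=3$.
\end{Theorem}

In view of Proposition \ref{Prop:large}, we treat $n=3$ separately.

\subsection{Dimension different from six}

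Here Proposition \ref{Prop:large} excludes $I_{16}^*$. The lattice $D_{19}$ has discriminant group $\Z/4$, with a generator of square $-\frac{19}{4}$. The element of order 2 again has odd square, so every embedding into $\Lambda$ is primitive. For $c=1$, equation (\ref{eq:u}) gives
\[
u^2=\frac34\equiv\frac{19}{4}\mod 2\Z.
\]
Thus the complement of $D_{19}$ lies in the genus of $L_1$, and it equals $L_1$ for a suitable embedding. By Proposition \ref{Prop:large} and (\ref{eq:mod8}), type $I_{15}^*$ is impossible for $2n-2=4^a(8b+7)$. The first instances are $n=15,31,47,57$.

For all other $n$, Legendre's three-square theorem provides $H\in L_1$ with $H^2=2n-2$. We repeat the construction of Section \ref{s:mult}, which used only that the root diagram is connected of rank 19. It gives a K3 surface on which $H$ is base point free, and a hyperplane in $|H|$ whose general member $C$ has at least 20 components, the rational ones forming $D_{19}$. As $n\neq 3$, exactly one component has positive genus. So $C$ has type $I_{15}^*$, and so does the fibre above it.

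\subsection{Dimension six}

For $n=3$ we have to construct both types. Let $S$ be an elliptic K3 surface with fibre class $E$, a section $O$ and a fibre of type $I_m^*$, where $m\in\{13,14\}$. Write this fibre as
\[
\Theta_0+\Theta_1+2(B_0+\dots+B_m)+\Theta_2+\Theta_3.
\]
Here the $B_i$ form a chain, $\Theta_0$ and $\Theta_1$ meet $B_0$, and $\Theta_2$ and $\Theta_3$ meet $B_m$. The section meets $\Theta_0$. Put
\[
Z=2(O+\Theta_0+B_0+\dots+B_m)+\Theta_2+\Theta_3,\qquad H=2E+Z.
\]
Then $H$ is orthogonal to every component of $Z$, and $H.E=2$. Hence $H$ is nef with $H^2=4$.

Any other elliptic pencil $|E'|$ satisfies $H.E'\geq 2E.E'\geq 2$. In Saint-Donat's alternative (a) there would be a pencil of degree one, so $H$ is base point free.

The curves
\[
C=E_1+E_2+Z,\qquad E_1,E_2\in|E|,
\]
form a plane in $|H|=\PP^3$. For general $E_1$ and $E_2$, the curve $C$ consists of a chain of $m+3$ double components with two simple components at each end. Its type is $I_{m+2}^*$. By Section \ref{s:BM}, the sixfold $M_S(0,H,-1)$ has a general singular fibre of type $I_{15}^*$ for $m=13$, and of type $I_{16}^*$ for $m=14$.

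This proves Theorem \ref{Thm:15*}. Together with Theorem \ref{Thm:20}, Section \ref{s:appl} and the fibrations (\ref{eq:Hilb}), it gives Theorem \ref{Thm:all}.

\end{document}
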